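\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Wehrl entropy and Husimi zeros of the exact Dicke ground state across the superradiant transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the Wehrl and R\'enyi-Wehrl entropies of the exact ground state of the Dicke model
with $N$ atoms, up to an error that vanishes as $N\to\infty$ uniformly on bounded intervals of
the coupling. The entropy does not approach the step from $2$ to $2+\ln 2$ predicted by
symmetry-adapted coherent states. It has a peak of height $\frac16\ln N+O(1)$, whose shape on the
scale $N^{-2/3}$ is given by a quartic oscillator, and its thermodynamic limit is an elementary
function that diverges at the critical point. We also prove that the exact Husimi distribution
has zeros in both phases, and that their distance to the vacuum tells the phases apart.
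No variational or Holstein-Primakoff approximation is made.
\end{abstract}
\maketitle

\section{Introduction}

At a quantum phase transition (QPT) the ground state of a many-body system is reorganized when a
control parameter $\lambda$ crosses a critical value $\lambda_c$. The Husimi distribution displays
this change in phase space, and its Wehrl entropy $W$ measures the volume that the state occupies.

For the Dicke model, del Real, Calixto and Romera \cite{real,romera} combined numerical
diagonalization for $N\le20$ atoms with a variational calculation. They concluded that $W$ tends
to $2$ in the normal phase and to $2+\ln2$ in the superradiant phase, and that zeros of the Husimi
distribution emerge at the QPT. Casta\~nos et al.\ \cite{order} then proposed to read the order
of a QPT from the shape of $W$: a maximum for first order, and a step for second order, with the
Dicke model as an example. The same variational picture has been extended to multilevel
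models \cite{mayorgas}.

Other quantities are known to be more singular. The quadratic Holstein-Primakoff Hamiltonian has a
squeezed ground state \cite{emary}, whose atom-field entanglement entropy diverges
logarithmically at $\lambda_c$ \cite{lambert}. A scaling hypothesis \cite{vidaldusuel} turns this
divergence into $\frac16\ln N$ \cite{barthel}; see \cite{nataf} for uncertainty products.
An effective quartic description of the critical region has been obtained in the adiabatic
regime \cite{liberti} and, recently, from a large-$N$ field theory \cite{liwang}.
The exponents and the effective Hamiltonians below are therefore not new, and those works guided
our choice of scales. They rest, however, on formal expansions, scaling assumptions or numerics,
and they do not concern the Husimi distribution.

Here we prove an asymptotic formula for the Wehrl entropy of the exact ground state, including its
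constant term, for an arbitrary fixed ratio of the two frequencies. A single expression covers both
phases, the critical window and every intermediate scale. To our knowledge it is new. It corrects
the limits in \cite{real,romera} and shows that the criterion of \cite{order} fails for large $N$.

In Section \ref{sec1} we fix the model and the entropies. In Section \ref{sec2} we state the
formula, compare it with the variational one and prove it. The last part of that section treats
the zeros.

\section{Dicke Hamiltonian, Husimi distribution and R\'enyi-Wehrl entropies}\label{sec1}

For $N=2j$ atoms and fixed $\omega,\omega_0>0$, the Hamiltonian is
\begin{equation}
H=\omega_0J_z+\omega a^\dag a+\frac{\lambda}{\sqrt{2j}}(a^\dag+a)(J_++J_-),\qquad
\lambda_c=\tfrac12\sqrt{\omega\omega_0}.
\end{equation}
It commutes with the parity $\hat\Pi=e^{i\pi(a^\dag a+J_z+j)}$. Write $a=(x+ip)/\sqrt2$.
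In the representation where $x$ and $J_x$ are diagonal, $e^{-H}$ is positivity improving and the
vacuum $|0;j,-j\rangle$ is positive. By the Perron-Frobenius theorem \cite{RS}, the normalized
ground state $\psi=\sum c_{nm}|n;j,m\rangle$ is unique and overlaps the vacuum, so it is even.
We take it real. For $\lambda>0$ the same theorem applies in the basis $(-1)^n|n;j,m\rangle$, where
the off-diagonal elements of $H$ are non-positive and connect all even states. Thus
$c_{nm}\ne0$ whenever $n+m+j$ is even.

Let $|\alpha,z\rangle$ be the product of the Glauber state
$|\alpha\rangle=e^{-|\alpha|^2/2}e^{\alpha a^\dag}|0\rangle$ and the spin coherent state
$|z\rangle=(1+|z|^2)^{-j}e^{zJ_+}|j,-j\rangle$. The Husimi distribution
$\Psi=|\langle\alpha,z|\psi\rangle|^2$ is a probability density for the measure
$d\mu=(2j+1)\pi^{-2}(1+|z|^2)^{-2}d^2\alpha\,d^2z$.
For a probability density $\rho$ we set
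\begin{equation}
\mathcal S_1[\rho]=-\int\rho\ln\rho,\qquad
\mathcal S_\nu[\rho]=\frac1{1-\nu}\ln\int\rho^\nu\quad(\nu>1).
\end{equation}
The R\'enyi-Wehrl entropies are $W_{j,\nu}(\lambda)=\mathcal S_\nu[\Psi]$, and $\nu=1$ gives the
Wehrl entropy. We shall use two elementary facts.

(E1) A Gaussian density in $n$ dimensions has $\mathcal S_\nu[\rho]=\frac n2e_\nu-\ln\max\rho$,
where $e_\nu=\ln\nu/(\nu-1)$ and $e_1=1$.

(E2) Suppose that probability densities $\rho_j$ on $\mathbb R^n$, $n\le4$, are uniformly bounded,
converge pointwise to $\rho$, and satisfy $\sup_j\int|\xi|^{1/2}\rho_j<\infty$. Then $\int\rho=1$
and $\mathcal S_\nu[\rho_j]\to\mathcal S_\nu[\rho]$.
Indeed, dominated convergence applies on balls. Outside them, $\rho_j$, $\rho_j^\nu$ and
$|\rho_j\ln\rho_j|$ are $O(\rho_j^{9/10})$, and by H\"older's inequality
$\int_{|\xi|>L}\rho_j^{9/10}\le(\int|\xi|^{1/2}\rho_j)^{9/10}(\int_{|\xi|>L}|\xi|^{-9/2})^{1/10}$,
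which is uniformly small for large $L$.

\section{Exact versus variational results}\label{sec2}

\subsection{Wehrl entropy for large $N$}

Put $g=\lambda^2/\lambda_c^2$, $\gamma=\max(1,g)$, $\omega_1=\gamma\omega_0$,
$b=(1+\omega_0^2/\omega^2)^{1/2}$ and $\mathcal N=2bN$. Define
\begin{equation}
r=\begin{cases}\sqrt{1-g},&g\le1,\\ \sqrt{1-g^{-2}},&g\ge1,\end{cases}\qquad
t=\begin{cases}-r^2\mathcal N^{2/3},&g\le1,\\ \frac12r^2\mathcal N^{2/3},&g\ge1,\end{cases}\qquad
\sigma=\frac{\omega+\omega_1}{\sqrt{\omega^2+\omega_1^2+2r\omega\omega_1}}.
\end{equation}
Near the critical point $t\simeq(g-1)\mathcal N^{2/3}$. Let $\phi_t(u)>0$ be the normalized ground
state of $-\partial_u^2+u^4-tu^2$, and let $S_\nu(t)=\mathcal S_\nu[\phi_t^2]$. This function
contains no parameter of the model.

\begin{theorem}\label{th1}
Fix $\nu\ge1$ and $\Lambda<\infty$. As $N\to\infty$, uniformly for $0\le\lambda\le\Lambda$,
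\begin{equation}
W_{j,\nu}(\lambda)=\frac16\ln\mathcal N+S_\nu(t)+\frac32e_\nu
+\ln\frac{(1+r)(1+\sigma)}{4\sqrt\pi}+o(1).\label{main}
\end{equation}
The function $S_\nu$ is continuous, and
\begin{equation}
S_\nu(t)=\tfrac12(e_\nu+\ln\pi)+o(1)+
\begin{cases}-\frac14\ln|t|,&t\to-\infty,\\ -\frac14\ln(2t)+\ln2,&t\to+\infty.\end{cases}
\label{tails}
\end{equation}
\end{theorem}

Let $d=2$ if $t\to+\infty$ and $d=1$ otherwise; this will be the number of separated packets.
When $|t|\to\infty$, and in particular for fixed $\lambda\ne\lambda_c$, Eq.\ \eqref{tails} shows
that \eqref{main} is equivalent to
\begin{equation}
W_{j,\nu}(\lambda)=2e_\nu+\ln d+\ln\frac{1+r}{2\sqrt r}+\ln\frac{1+\sigma}{2}+o(1).\label{thermo}
\end{equation}
The first two terms are the variational result of \cite{real,romera}. The other two are strictly
positive for every $\lambda>0$, since $r<1$ and $\sigma>1$. They vanish as $\lambda\to0$ or
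$\lambda\to\infty$, and diverge as $-\frac14\ln|\lambda-\lambda_c|$ on both sides of the QPT.
At the critical point itself, with $\sigma_c=(\omega+\omega_0)/\sqrt{\omega^2+\omega_0^2}$,
\begin{equation}
W_{j,1}(\lambda_c)=\frac16\ln\mathcal N+S_1(0)+\frac32+\ln\frac{1+\sigma_c}{4\sqrt\pi}+o(1).
\label{crit}
\end{equation}
Since $S_1(t)\to-\infty$ at both ends, the maximum of $W_{j,1}$ on $[0,\Lambda]$,
$\Lambda>\lambda_c$, is attained at $\lambda_c+O(N^{-2/3})$. Its value is \eqref{crit} with
$S_1(0)$ replaced by $\max S_1$. Likewise, the inverse participation ratio
$\int\Psi^2d\mu=e^{-W_{j,2}}$ is of order $N^{-1/6}$ at $\lambda_c$.

These effects are easy to miss in small systems. On resonance and at $\lambda=0.8\lambda_c$, the
last two logarithms in \eqref{thermo} add up to only $0.09$, and doubling $N$ raises the
asymptotic peak by only $\frac16\ln2\simeq0.12$.

Let us first prove \eqref{tails}, which is the usual harmonic approximation. For $t\to-\infty$
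put $u=|t|^{-1/4}u'$. For $t\to+\infty$ restrict the even function $\phi_t$ to $u>0$, normalize
it, add $t^2/4$ to the potential and put $u=\sqrt{t/2}+(2t)^{-1/4}u'$. In both cases the operator
becomes a multiple of $-\partial_{u'}^2+U_t$, where $U_t\ge u'^2/4$ and $U_t\to u'^2$ locally
uniformly. Compactly supported trial functions bound its ground energy by $1+o(1)$. The rescaled
ground states are then bounded in $H^1$, hence uniformly bounded, and have bounded second moments.
Any subsequential limit is normalized and has harmonic energy at most $1$. They therefore converge
locally uniformly to $\pi^{-1/4}e^{-u'^2/2}$, and (E1) and (E2) give \eqref{tails}.
The same compactness argument gives the continuity of $S_\nu$.

The proof of \eqref{main} occupies the next three subsections.

\subsection{The Hamiltonian as a sum of squares}

If \eqref{main} failed to hold uniformly, it would fail along a sequence $(j,\lambda)$ on which
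$g\to g_\infty$ and $t\to t_\infty\in[-\infty,\infty]$. We fix such a sequence and pass to
subsequences freely. There are three cases, and in each we choose a length $\ell$:
\begin{equation}
\begin{array}{lll}
\text{(A)}&g_\infty\ne1,&\ell=1;\\
\text{(B)}&g_\infty=1,\ |t_\infty|=\infty,\quad&\ell=(br)^{-1/2};\\
\text{(C)}&|t_\infty|<\infty,&\ell=b^{-1/2}\mathcal N^{1/6}.
\end{array}
\end{equation}
Let $\epsilon=j^{-1/2}$, and define $\theta_0\in[0,\pi/2)$ by $c=\cos\theta_0=1/\gamma$,
$s=\sin\theta_0$. Thus $(s,\gamma-g)$ equals $(0,r^2)$ for $g\le1$ and $(r,0)$ for $g\ge1$.
Note that $b\epsilon\ell^3/2$ equals $1$ in case (C) and tends to $0$ otherwise. Consequently
\begin{equation}
\epsilon\ell^3=O(1),\qquad r\ell^2=O(1),\qquad\epsilon\ell\to0,\qquad
s/(\epsilon\ell)\to\infty\ \text{ if }d=2.\label{scales}
\end{equation}

With $\kappa=2\lambda/\omega$, introduce the operators
\begin{equation}
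X=\epsilon J_x,\qquad P=-\epsilon J_y,\qquad Z=\epsilon(J_z+jc),\qquad y=x+\kappa X.
\end{equation}
Completing the square gives $2H=\omega(p^2+y^2-1)+2\omega_0J_z-g\omega_0X^2$. Since
$\mathbf J^2=j(j+1)$, this differs by a constant from
\begin{equation}
K=\omega(p^2+y^2)+\omega_1(P^2+Z^2)+\omega_0(\gamma-g)X^2.\label{sos}
\end{equation}

Near $\lambda_c$ we must separate a hard momentum $w$ from a soft one $k$. Set $\eta=\kappa c$,
$\omega_h=\omega+\omega_1\eta^2$, $\omega_s=\omega\omega_1/\omega_h$,
$\zeta=\omega_1\eta/\omega_h$, and
\begin{equation}
k=\ell(P-\eta p),\qquad w=p+\zeta k/\ell,\qquad\mathcal A=\sqrt\omega\,y+i\sqrt{\omega_h}\,w.
\label{wk}
\end{equation}
Then $\omega p^2+\omega_1P^2=\omega_hw^2+\omega_sk^2/\ell^2$. From $[X,P]=i(c-\epsilon Z)$ we get
$[y,w]=i(1-\kappa\zeta\epsilon Z)$, and so the exact identity
\begin{equation}
\ell^2(K-\sqrt{\omega\omega_h})=\ell^2\mathcal A^\dag\mathcal A+\omega_sk^2+\omega_1(\ell Z)^2
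+\omega_0(\gamma-g)(\ell X)^2-\sqrt{\omega\omega_h}\,\kappa\zeta\,(\epsilon\ell)\,\ell Z.
\label{sos2}
\end{equation}

We now center the description on the classical minimum. The operators $I_1=sJ_x-cJ_z$,
$I_2=cJ_x+sJ_z$, $I_3=-J_y$ form an angular momentum. With $Q=\epsilon I_2$,
$R=\epsilon(j-I_1)$ and $x'=x+\kappa s/\epsilon$ we have
\begin{equation}
X=s/\epsilon+cQ-sR,\qquad Z=sQ+cR,\qquad y=x'+\eta Q-\kappa sR.\label{XZy}
\end{equation}
Represent states as functions of $p\in\mathbb R$ and $P\in\epsilon\{-j,\dots,j\}$, each lattice
point having weight $\epsilon$. Then $x'=i\partial_p$ and
\begin{equation}
\epsilon^2(I_1\pm iI_2)f(P)=\mathcal B(P\mp\epsilon/2)f(P\mp\epsilon),\qquad
\mathcal B(P)=\sqrt{(1+\epsilon^2/2)^2-\epsilon^2P^2}.\label{ladder}
\end{equation}
Here $\mathcal B=1+O(\epsilon^2(1+P^2))$, and $\mathcal B$ vanishes whenever the shift leaves
the lattice.

To compare different $j$, extend a state to be constant in $P$ on each lattice cell and zero
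outside the cells, divide it by $\sqrt\ell$, and regard it as a function of $(w,k)$. This is an
isometry into $L^2(\mathbb R^2)$, and limits of states will be understood through it.
Conversely, a Schwartz function $f(w,k)$ defines a state $f_j(p,P)=\sqrt\ell\,f(w,k)$, and
$f_j\to f$ in norm because $\epsilon\ell\to0$.

Put $v=i\partial_w$, $u=i\partial_k$ and $q=\ell u+\zeta v$. By the chain rule $i\partial_P=q$ and
$i\partial_p=v-\eta q$. Taylor's formula in \eqref{ladder} gives, in norm,
\[
Qf_j=(qf)_j+O(\epsilon+\epsilon^2\ell^3),\qquad
Rf_j=\tfrac\epsilon2(q^2f)_j+O(\epsilon+\epsilon^3\ell^4).
\]
By \eqref{scales} and \eqref{XZy}, it follows that
\begin{equation}
yf_j=(vf)_j+O(\epsilon),\quad
Zf_j=\big(sqf+\tfrac{c\epsilon}2q^2f\big)_j+O(\epsilon),\quad
(X-s/\epsilon)f_j=c(qf)_j+O(\epsilon),\label{taylor}
\end{equation}
uniformly for $f$ in bounded subsets of Schwartz space.

These relations give upper bounds on the energy. In case (A), $\langle f_j|K|f_j\rangle$ tends to
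$\langle f|K_\infty|f\rangle$, where
\begin{equation}
K_\infty=\omega p^2+\omega_1P^2+\omega(x'+\eta q)^2+\omega_1r^2q^2
\end{equation}
is the quadratic Hamiltonian of \cite{emary}, with parameters evaluated at $g_\infty$. Hence
\begin{equation}
\limsup\langle\psi|K|\psi\rangle\le\inf\operatorname{spec}K_\infty.\label{upA}
\end{equation}

In cases (B) and (C) we have $\omega_h\to\omega b^2$ and $\omega_s\to\omega_0/b^2$.
By \eqref{taylor}, on test functions
\begin{equation}
\ell Z=s\ell^2u+\tfrac12\epsilon\ell^3u^2+o(1),\qquad
\sqrt{\gamma-g}\,\ell X=\sqrt{\gamma-g}\,\ell^2u+o(1).\label{soft}
\end{equation}
So the three middle terms on the right of \eqref{sos2} converge as forms to $(\omega_0/b^2)h$,
where $h=-\partial_u^2+U(u)$ and
\begin{equation}
U(u)=\begin{cases}u^2,&\text{case (B)},\\ u^4-t_\infty u^2,&\text{case (C)},\ t_\infty\le0,\\
(u^2+\sqrt{2t_\infty}\,u)^2,&\text{case (C)},\ t_\infty\ge0.\end{cases}
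\end{equation}
The last potential is a translate of $u^4-t_\infty u^2+t_\infty^2/4$. Let $\phi$ be the ground
state of $h$, which is a Schwartz function, $\hat\phi$ its Fourier transform and $E_h$ its energy.
Take $f=(b'/\pi)^{1/4}e^{-b'w^2/2}\hat\phi(k)$ with $b'=\sqrt{\omega_h/\omega}$. Then
$\ell\mathcal Af_j=O(\epsilon\ell)\to0$, and therefore
\begin{equation}
\limsup\,\ell^2\langle\psi|K-\sqrt{\omega\omega_h}|\psi\rangle\le\omega_0E_h/b^2.\label{upB}
\end{equation}

The last term of \eqref{sos2} has expectation $o(1)\|\ell Z\psi\|$. Thus
\eqref{sos}, \eqref{sos2}, \eqref{upA} and \eqref{upB} imply, in all three cases,
\begin{equation}
\|p\psi\|+\|P\psi\|+\|y\psi\|+\|k\psi\|+\|\ell Z\psi\|+\sqrt{\gamma-g}\,\|\ell X\psi\|
+\|\ell\mathcal A\psi\|=O(1).\label{apriori}
\end{equation}
Along a subsequence $\psi$ converges weakly to some $\Phi(w,k)$, with $k\Phi\in L^2$.

\subsection{Convergence of the Husimi distribution}

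From now on a bar marks a phase-space coordinate. Write $\alpha=(\bar x+i\bar p)/\sqrt2$, and write
the mean spin of $|z\rangle$ as $j\mathbf n$, with
\[
n_x=\sqrt{1-\epsilon^2\bar P^2}\,\sin\theta,\qquad n_y=-\epsilon\bar P,\qquad
n_z=-\sqrt{1-\epsilon^2\bar P^2}\,\cos\theta .
\]
We use the coordinates $\xi=(\bar v,\bar u,\bar p,\bar P)$ defined by
\begin{equation}
\bar q=(\theta-\theta_0)/\epsilon,\qquad\bar x'=\bar x+\kappa s/\epsilon,\qquad
\bar v=\bar x'+\eta\bar q,\qquad\bar u=(\bar q-\zeta\bar v)/\ell .
\end{equation}
In them $d\mu=(1+1/N)\ell\,d^4\xi/(2\pi)^2$. Let $\theta$ range over $(-\pi,\pi]$ if $d=1$, and
over $(0,\pi)$ if $d=2$; parity maps the latter half of phase space onto the other half.
By \eqref{scales} the corresponding domain of $\xi$ exhausts $\mathbb R^4$. Put
$\rho_j=(1+1/N)\,d\,\ell\,\Psi$ on that domain and $\rho_j=0$ elsewhere. This is a probability
density for $d^4\xi/(2\pi)^2$, and
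\begin{equation}
W_{j,\nu}=\mathcal S_\nu[\rho_j]+\ln(d\,\ell)+o(1).\label{Wrho}
\end{equation}
We verify the three hypotheses of (E2).

\emph{Moments.} Let $\mathbb E$ denote the Husimi average. For any component of the spin, the
upper symbols of $J_i$ and $J_i^2$ are $(j+1)n_i$ and $(j+1)(j+\frac32)n_i^2-\frac12(j+1)$
\cite{lieb73}. Hence
\begin{equation}
\mathbb E[(j+1)^2n_i^2]=\langle J_i^2\rangle+\frac{(j+1)^2-\langle J_i^2\rangle}{2j+3}.
\label{symbol}
\end{equation}
The upper symbols of $x$ and $x^2$ are $\bar x$ and $\bar x^2-\frac12$, and similarly for $p$.
The symbols of $X$, $Z$ and $y$ are therefore
\[
\bar X=\frac{\sin\theta}\epsilon+O(\epsilon(1+\bar P^2)),\qquad
\bar Z=\frac{c-\cos\theta}\epsilon+O(\epsilon(1+\bar P^2)),\qquad\bar y=\bar x+\kappa\bar X.
\]
By \eqref{apriori} and \eqref{symbol}, $\mathbb E[\bar p^2+\bar P^2+\bar y^2]=O(1)$ and
$\mathbb E\bar X^2\le\langle X^2\rangle+1$. Inserting $J_z=Z/\epsilon-jc$ in \eqref{symbol} gives
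the finer bound
\[
\mathbb E\bar Z^2\le\langle Z^2\rangle+O(s^2+\epsilon\|Z\psi\|+\epsilon^2)=O(\ell^{-2}).
\]
Thus $\mathbb E|c-\cos\theta|=O(\epsilon/\ell)$. We deduce that $|\theta-\theta_0|$ has mean
$O(\epsilon\ell)$ under $\rho_j$, as follows.
\begin{itemize}
\item If $t_\infty=-\infty$, then $\theta_0=0$ and $1/r=O(\ell^2)$, so \eqref{apriori} gives
$\|X\psi\|=O(\ell)$. Use $|\theta|\le\pi(|\sin\theta|+1-\cos\theta)$.
\item If $t_\infty=+\infty$, then $1/s=O(\ell^2)$. Use
$|c-\cos\theta|\ge s|\theta-\theta_0|/\pi$ on $(0,\pi)$.
\item If $t_\infty$ is finite, then $\theta_0=O(\ell^{-2})$ and
$\mathbb E\theta^2=O(\epsilon/\ell+\ell^{-4})$. Use that $\epsilon\ell^3$ is constant.
\end{itemize}
So $|\bar q|$ has mean $O(\ell)$. Expanding $\sin\theta$ about $\theta_0$ gives
$\bar v=\bar y+O(\epsilon(1+\bar P^2+\bar q^2))$. Since $\sqrt\epsilon\,\ell=O(1)$, the mean of
$|\bar v|^{1/2}$ is bounded, and hence so is $\int|\xi|^{1/2}\rho_j$.

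\emph{Uniform bound.} Let $1_L$ be the projector onto $|k|\ge L$, with $L\ge0$. By the
Cauchy-Schwarz inequality,
\begin{equation}
\ell\,|\langle\alpha,z|1_L\psi\rangle|^2\le
\ell\,\langle\alpha,z|\frac{1_L}{1+k^2}|\alpha,z\rangle\,\langle\psi|1+k^2|\psi\rangle
=O\Big(\frac1{1+L}\Big),\label{sup}
\end{equation}
uniformly in $(\alpha,z)$. In case (A) the last step is immediate. In cases (B) and (C), $p$ and
$P$ are independent in the state $|\alpha,z\rangle$ and $p$ is Gaussian. Hence $k$ has a
probability density at most $1/(\sqrt\pi\eta\ell)$, with $\eta^2\to\omega_0/\omega$, and the bound
follows by integration. The choice $L=0$ shows that the $\rho_j$ are uniformly bounded.

\emph{Pointwise limit.} Let $G(p)=\pi^{-1/4}e^{-p^2/2}$. Up to a phase, the wave function of
$|\alpha,z\rangle$ is
\[
G(p-\bar p)\,G_j(P,\bar P)\,e^{-i(p\bar x'+P\bar q)},\qquad
p\bar x'+P\bar q=w\bar v+k\bar u .
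\]
Here $\epsilon G_j^2$ is the binomial probability of $j+P/\epsilon$ successes in $N$ trials with
parameter $(1+\epsilon\bar P)/2$. For bounded $\bar P$, the de Moivre-Laplace theorem shows that
$G_j$ is bounded and tends to $G(P-\bar P)$ locally uniformly. For bounded $\xi$, the phase varies
by $O(\epsilon\ell)$ within a lattice cell. So along any convergent sequence of points $\xi$, the
image of $\sqrt\ell\,|\alpha,z\rangle$ converges in $L^2$ on each strip $|k|<L$. The rest of the
overlap with $\psi$ is controlled by \eqref{sup}. We obtain, locally uniformly,
\begin{equation}
\rho_j(\xi)\to\rho(\xi)=d\,\Big|\int G(p-\bar p)G(P-\bar P)e^{i(w\bar v+k\bar u)}
\Phi(w,k)\,dw\,dk\Big|^2.\label{rho}
\end{equation}
In this integral $(p,P)$ are given by the limit of \eqref{wk}; in cases (B) and (C), $p=w$ and
$P=\eta w$.

Now (E2) applies, so $\mathcal S_\nu[\rho_j]\to\mathcal S_\nu[\rho]$ and $\int\rho=1$.
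Plancherel's theorem in $(\bar v,\bar u)$, followed by integration over $(\bar p,\bar P)$, gives
$\int\rho=d\|\Phi\|^2$. Hence $\sqrt d\,\Phi$ is normalized.

\subsection{The limiting state and its entropy}

If parity eigenvectors $\chi_j$ converge weakly to $\chi$, then
\begin{equation}
\liminf\|\chi_j\|^2\ge d\,\|\chi\|^2.\label{lsc}
\end{equation}
For $d=1$ this is standard. For $d=2$, the relation $X\hat\Pi+\hat\Pi X=0$ and \eqref{taylor} give
$(2s/\epsilon)\langle f_j|\hat\Pi|f_j\rangle=O(\ell)$. By \eqref{scales},
$\|\frac12(1\pm\hat\Pi)f_j\|^2\to\frac12\|f\|^2$. Thus
$|\langle f|\chi\rangle|^2\le\frac12\|f\|^2\liminf\|\chi_j\|^2$ for every Schwartz $f$, which
is \eqref{lsc}.

Each vector in \eqref{apriori} is a parity eigenvector. Testing against $f_j$, and using
\eqref{taylor} or \eqref{soft}, identifies its weak limit as the corresponding limiting operator
applied to $\Phi$. We can therefore apply \eqref{lsc} to the squares in \eqref{sos}
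and \eqref{sos2}.

In case (A) this gives $d\langle\Phi|K_\infty|\Phi\rangle\le\liminf\langle\psi|K|\psi\rangle$.
By \eqref{upA}, $\sqrt d\,\Phi$ is the ground state of $K_\infty$. In the positions
$\mathbf q=(x',q)$ it is proportional to $\exp(-\frac12\mathbf q\cdot M\mathbf q)$, where $M>0$
solves $MTM=V$ with
\[
T=\begin{pmatrix}\omega&0\\0&\omega_1\end{pmatrix},\qquad
V=\begin{pmatrix}\omega&\omega\eta\\\omega\eta&\omega_1\end{pmatrix},\qquad
\det V=\omega\omega_1r^2 .
\]
The Cayley-Hamilton theorem for $TV$ gives
\[
M=\frac{V+r\omega\omega_1T^{-1}}{\sqrt{\omega^2+\omega_1^2+2r\omega\omega_1}},\qquad
\det M=r,\qquad\operatorname{tr}M=(1+r)\sigma .
\]
The density \eqref{rho} is the Husimi distribution of this state. It is a centered Gaussian with
maximum
\[
\frac{4\sqrt{\det M}}{\det(1+M)}=\frac{4\sqrt r}{(1+r)(1+\sigma)} .
\]
Then (E1) and \eqref{Wrho} yield \eqref{thermo}, and hence \eqref{main}.

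In cases (B) and (C), $\mathcal A\psi\to0$ forces $(\partial_w+bw)\Phi=0$. So
$\sqrt d\,\Phi=(b/\pi)^{1/4}e^{-bw^2/2}\hat\varphi(k)$ for some normalized $\varphi$.
Equations \eqref{sos2}, \eqref{upB} and \eqref{lsc} give
$\langle\varphi|h|\varphi\rangle\le E_h$, and thus $\varphi=\phi$ up to a phase. The integral
\eqref{rho} now factorizes:
\begin{equation}
\rho(\xi)=\phi(\bar u)^2\,\Gamma(\bar v,\bar p,\bar P),\qquad
\Gamma=2\sqrt{\pi b}\,\Big|\int G(w-\bar p)G(\eta w-\bar P)e^{iw\bar v-bw^2/2}dw\Big|^2.
\label{factor}
\end{equation}
The factor $\Gamma$ is a centered Gaussian in three variables. Since $1+\eta^2=b\sigma_c$ in the
limit, its maximum is $4\sqrt{\pi b}/(1+\eta^2+b)=4\sqrt{\pi/b}/(1+\sigma_c)$. By (E1)
and \eqref{Wrho},
\begin{equation}
W_{j,\nu}=\ln(d\,\ell\sqrt b)+\mathcal S_\nu[\phi^2]+\frac32e_\nu
+\ln\frac{1+\sigma_c}{4\sqrt\pi}+o(1).
\end{equation}
Here $r\to0$ and $\sigma\to\sigma_c$. In case (B), $\ell\sqrt b=r^{-1/2}$ and
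$\mathcal S_\nu[\phi^2]=\frac12(e_\nu+\ln\pi)$, which gives \eqref{thermo}. In case (C), $d=1$,
$\ell\sqrt b=\mathcal N^{1/6}$ and $\mathcal S_\nu[\phi^2]=S_\nu(t_\infty)$, which gives
\eqref{main} directly. This proves Theorem \ref{th1}.

\subsection{Zeros of the Husimi distribution}

The variational distribution of \cite{real} has no zeros in the normal phase. For the exact one,
write $\Psi=e^{-|\alpha|^2}(1+|z|^2)^{-N}|F(\alpha,z)|^2$, with the Bargmann function
\begin{equation}
F(\alpha,z)=\sum_{n,m}c_{nm}\frac{\alpha^n}{\sqrt{n!}}\binom{2j}{j+m}^{1/2}z^{j+m}
=F(-\alpha,-z).
\end{equation}
Let $\delta_j$ be the minimum of $(|\alpha|^2+N|z|^2)^{1/2}$ over the zeros of $F$.

\begin{theorem}\label{th2}
Let $\lambda>0$.
(i) For every $N$, $\Psi$ has no zeros with $\operatorname{Re}\alpha\operatorname{Re}z<0$. It has
infinitely many zeros with $z=0$, and for all of them $\alpha$ is purely imaginary.
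(ii) If $N\to\infty$ with $t$ bounded above, in particular for fixed $\lambda\le\lambda_c$, then
$\delta_j\to\infty$.
(iii) For fixed $\lambda>\lambda_c$, $\sqrt N\delta_j$ stays between two positive constants as
$N\to\infty$.
\end{theorem}

We use the Lee-Yang theorem \cite{LY}: an Ising partition function with ferromagnetic pair
couplings does not vanish when all its complex fields have positive real part, the value $+\infty$
being allowed after normalization. Its transfer to quantum systems by a product formula goes back
to Suzuki and Fisher \cite{SF}; see \cite{wong} for recent work on generating polynomials of
qubit states.

Let $H_1=H-\omega_0J_z$. The state $\psi$ is the limit of the normalized vectors
$(e^{-\tau H_1}e^{-\tau\omega_0J_z})^n|0;j,-j\rangle$, first as $n\to\infty$ at fixed $n\tau$ and
then as $n\tau\to\infty$. At the $l$-th factor insert the atomic basis
$\bigotimes_i(|\!\downarrow\rangle+\varsigma_{il}|\!\uparrow\rangle)/\sqrt2$, with
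$\varsigma_{il}=\pm1$. On it
\[
H_1=\omega(a^\dag-\alpha_l)(a-\alpha_l)-\omega\alpha_l^2,\qquad
\alpha_l=-\frac{\lambda}{\omega\sqrt N}\sum_i\varsigma_{il}.
\]
In the Bargmann representation, with $\varrho=e^{-\omega\tau}$,
\[
e^{-\tau H_1}e^{\alpha'\alpha}
=e^{(\omega\tau-1+\varrho)\alpha_l^2+(1-\varrho)\alpha'\alpha_l}\,
e^{[\varrho\alpha'+(1-\varrho)\alpha_l]\alpha}.
\]
Starting from $\alpha'=0$, the prefactors generate only ferromagnetic pair couplings. So does
$e^{-\tau\omega_0J_z}$, whose one-atom elements are $\cosh(\tau\omega_0/2)$ on the diagonal and
$\sinh(\tau\omega_0/2)$ off it. Hence $F(\alpha,z)/F(0,0)$ is a locally uniform limit of averages,
in zero-field Ising ferromagnets, of
\[
e^{\alpha\alpha'}\prod_i(1+z\varsigma_{in}),\qquad
\alpha'=(1-\varrho)\sum_l\varrho^{n-l}\alpha_l .
\]
For $\operatorname{Re}\alpha<0\le\operatorname{Re}z$ these factors are fields with positive real
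part, so the averages do not vanish. Hurwitz's theorem, applied on
$\{\operatorname{Re}\alpha<0<\operatorname{Re}z\}$ and on $\{\operatorname{Re}\alpha<0,\ z=0\}$,
together with parity, gives the zero-free regions in (i). Since
$|\alpha'|\le\lambda\sqrt N/\omega$, we also have
\begin{equation}
|F(\alpha,z)/F(0,0)|\le e^{\lambda\sqrt N|\operatorname{Re}\alpha|/\omega}(1+|z|)^N.\label{type}
\end{equation}
If the even function $F(\alpha,0)$ had finitely many zeros, Hadamard's theorem would make it a
polynomial. By \eqref{type} it is bounded on the imaginary axis, so it would be constant. This
contradicts $c_{2,-j}\ne0$, and (i) follows.

For (ii) we may assume one of the cases (A)--(C), with $d=1$. A bounded set of $(\alpha,\sqrt Nz)$
has $\theta=O(\epsilon)$ and $\bar P=O(1)$. It therefore has $\bar q=O(\ell)$ and
$\bar v=O(1+\theta_0^3/\epsilon)=O(1)$, so $\xi$ is bounded on it. The convergence in \eqref{rho}
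is locally uniform, and the limit, a Gaussian or \eqref{factor}, is strictly positive. The set thus
contains no zeros for large $j$.

For (iii) consider $F_j(\alpha,\beta)=F(\alpha/\sqrt N,\beta/N)/F(0,0)$. These functions equal $1$
at the origin and, by \eqref{type}, are bounded by $e^{\lambda|\alpha|/\omega+|\beta|}$. Cauchy's
estimates give a zero-free ball independent of $j$, which is the lower bound. Next, the vacuum
component of $H\psi=E\psi$ reads $\lambda c_{1,1-j}=(E+j\omega_0)c_{0,-j}$. The best product
coherent state gives $E\le-j\omega_0(g+1/g)/2$, so
\[
\partial_\alpha\partial_\beta F_j(0,0)=\frac{E+j\omega_0}{\lambda N}
\le-\frac{\omega_0(g-1)^2}{4\lambda g}<0 .
\]
Every subsequence of $F_j$ thus has a further subsequence converging locally uniformly to a
non-constant, even, entire function of exponential type. Such a function has a zero, since
otherwise it would be the exponential of an affine function, and constant by evenness.
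By Hurwitz's theorem the zeros of $F_j$ nearest to the origin stay bounded. This is the upper bound.

\section{Conclusions}

The Wehrl entropy of the exact Dicke ground state signals the QPT by a logarithmic peak, and
Eq.\ \eqref{main} describes it uniformly through the transition. The variational term $\ln2$ is
correct as a count of packets. What coherent states miss is the deformation of each packet, which
at criticality stretches over a length $N^{1/6}$ and is not Gaussian. A maximum of the Wehrl
entropy is therefore not, by itself, evidence of a first-order transition.

Zeros of the Husimi distribution exist at every nonzero coupling. They do mark the QPT through
their position: they recede from the vacuum in the normal phase and in the critical window, and
they approach it as $N^{-1/2}$ in the superradiant phase.

Our results hold for fixed $\omega$ and $\omega_0$ and bounded $\lambda$. The proof gives no rate
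for the remainder in \eqref{main}, so it does not determine the size $N$ at which the peak
becomes visible.

\end{document}
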